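\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\Tg}{\mathbf{T}}
\newcommand{\fg}{\mathbf{f}}
\newcommand{\gb}{\mathbf{g}}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\length}{length}

\title{On general line sections and the implicitization problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bus\'e and Jouanolou which obtains
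the equation of a rational hypersurface as the determinant of a graded part
of an approximation complex, when base points are absent or are isolated
local complete intersections. We first restrict the complex to a general
line. Its determinant becomes the characteristic polynomial of a
diagonalizable operator, and the theorem then follows from the Hilbert series
of a complete intersection. The proof is valid over any field. Finally, we
use the same computation to find the determinant in every degree where it is
defined.
\end{abstract}

\section{Introduction}

Fix a field $k$, an integer $n\geq 3$, and forms $f_1,\ldots,f_n$ of degree
$d\geq 1$ in $A=k[X_1,\ldots,X_{n-1}]$, generating an ideal $I$. Consider the
rational map
$$\lambda=(f_1:\cdots:f_n):\ \PP^{n-2}_k\dashrightarrow
\PP^{n-1}_k=\Proj(k[T_1,\ldots,T_n])$$
and its base scheme $\BB=\Proj(A/I)$. We assume throughout that
\begin{equation}\tag{$*$}\label{hyp}
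\begin{array}{l}
\text{$\lambda$ is generically finite, and}\\
\text{$\BB$ is empty, or finite and locally defined by $n-2$ equations.}
\end{array}
\end{equation}
(For empty $\BB$ the first condition is automatic, since $\lambda^*\OO(1)$ is
ample.) The closed image $S$ of $\lambda$ is then a hypersurface, with an
irreducible equation $H$. The main theorem of Bus\'e and Jouanolou
\cite{BJ03} computes $H$ from the graded parts $\Zc_\nu$ of the approximation
complex of cycles of the $f_i$. It asserts that
\begin{equation}\label{main}
\det(\Zc_\nu)=H^{\deg(\lambda)}\qquad\text{for all }\nu\geq (n-2)(d-1),
\end{equation}
and that this polynomial has degree $d^{n-2}-\dim_k\Gamma(\BB,\OO_\BB)$
(theorems 5.2 and 5.7 of \cite{BJ03}, with the bounds of propositions 5.5 and
5.10). Our purpose is to prove this by a direct computation.

\subsection{Overview on earlier proofs}

The use of syzygies for implicitization goes back to Sederberg and Chen
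\cite{SC95}, and approximation complexes to Herzog, Simis and Vasconcelos
\cite{SV81,HSV83}. The proof of \eqref{main} in \cite{BJ03} has four parts.
The complex $\Zc$ is shown to resolve $\Sym_A(I)$, by depth estimates and the
acyclicity lemma. The symmetric algebra is compared with the Rees algebra.
Its torsion is bounded by a spectral sequence in local cohomology. Lastly, the
exponent and the degree come from a study of the blow-up and of Hilbert--Samuel
multiplicities.

Bus\'e and Chardin \cite{BC05} computed the local cohomology of the Koszul
cycles by duality. This lowers the bound on $\nu$ and also handles almost
complete intersection base points; see \cite{Cha06} for a concise account.
Their bound is shown to be optimal in \cite{BCJ09}. Later treatments, such as
\cite{BBC14} and the recent toric generalization of Chen and Wang
\cite{CW26}, also rest on the local cohomology of the cycles and on the
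associated spectral sequence.

\subsection{Overview on line sections}

The proof given here needs none of the four parts above. It uses the fact that
a determinant is known once it is known on a general line, and on such a line
the homology of $\Zc$ can be written down.

Several of its ingredients are borrowed. The model is Poisson's formula, which
expresses a resultant as the determinant of a multiplication map on a finite
complete intersection (see \cite{Jou91}). Counting the preimage of a general
line is the classical way to find $\deg(S)$ (see \cite{Cox01}). A complete
intersection of $n-2$ forms of $I$ is used in \cite[proposition 2]{BCJ09} to
compute the degree of $\det(\Zc_\nu)$, starting from the results of
\cite{BC05}. Splitting Koszul cycles along the last generator is a standard
device in the theory of approximation complexes \cite{HSV83}. As
\emph{applications} of \eqref{main}, syzygy matrices are restricted to curves
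in \cite{LBM09}, which leads to eigenvalue problems, and their coranks are
related to Hilbert functions of fibres in \cite{BBC14}. We know of no earlier
proof of \eqref{main} itself by restriction to a line.

\subsection{Contents of the paper}

Section \ref{secline} describes the preimage of a general line, and section
\ref{seccomplex} computes the homology of $\Zc$ on this line. The theorem
follows in section \ref{secmain}, together with its version for the gcd of
maximal minors. The proof of \eqref{main} is complete at that point.

The rest of section \ref{secimpl} deals with lower degrees. In \cite{BJ03} the
theorem is phrased for $\nu\geq\eta$, where $\eta$ is any integer such that
$H^0_\mm(\Sym_A(I))$ vanishes in degrees $\geq\eta$, and the value
$\eta=(n-2)(d-1)$ is supplied afterwards. For an arbitrary such $\eta$ the
exponent $\deg(\lambda)$ can be wrong, as we show in section \ref{secex}. We
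prove that formulation with the correct exponent, and determine exactly the
degrees in which this exponent is $\deg(\lambda)$.

\medskip
\noindent\textbf{Notation:} We set $c=n-2$, $h=\deg(H)$,
$\delta=\deg(\lambda)$, $\mm=(X_1,\ldots,X_{n-1})$ and
$k[\Tg]=k[T_1,\ldots,T_n]$. The sign $\doteq$ means equality up to a factor in
$k^*$. Hypothesis \eqref{hyp}, the integer $\delta$, the ideal
$(H)=\ker(k[\Tg]\to A)$, and all the complexes, determinants and gcd's below
are compatible with extension of $k$. We may and do assume that $k$ is
algebraically closed. No separability assumption is made on $\lambda$.

\section{The geometry of a general line section}\label{secline}

We regard $\lambda$ as a morphism $\PP^c\setminus\BB\to S$. It is dominant and
generically finite, so it is finite and flat of degree $\delta$ over some
dense open set $U\subset S$.

By a \emph{change of coordinates} we mean the action of one matrix of
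$\mathrm{GL}_n(k)$ on both $(f_1,\ldots,f_n)$ and $(T_1,\ldots,T_n)$. In
\emph{general} coordinates, that is for the matrices of a dense open set, the
following two conditions hold.
\begin{itemize}
\item[(G1)] The forms $f_1,\ldots,f_c$ generate the ideal of $\BB$ locally at
each point of $\BB$.
\item[(G2)] The line $L=\{T_1=\cdots=T_c=0\}$ meets $S$ transversally in $h$
distinct points $p_j=(0:\cdots:0:t_j:1)$, all lying in $U$.
\end{itemize}
Condition (G1) follows from \eqref{hyp} and Nakayama's lemma. Condition (G2)
holds because $S$ is reduced and $S\setminus U$ has codimension at least two
in $\PP^{n-1}$. We work in such coordinates and put
$$J=(f_1,\ldots,f_c),\qquad u=f_{n-1},\qquad v=f_n.$$

Near $\BB$ the scheme $\Proj(A/J)$ coincides with $\BB$, by (G1). Away from
$\BB$ it is $\lambda^{-1}(L)$. Hence, as schemes,
\begin{equation}\label{split}
\Proj(A/J)=\BB\sqcup Y,\qquad
Y=\lambda^{-1}(p_1)\sqcup\cdots\sqcup\lambda^{-1}(p_h).
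\end{equation}
This scheme is finite, so $f_1,\ldots,f_c$ is a regular sequence. The algebra
$E=\Gamma(Y,\OO_Y)$ is a product $E_1\times\cdots\times E_h$ with
$\dim_kE_j=\delta$.

Choose a linear form $x$ with no zero on $\Proj(A/J)$. For $a\in A_\nu$ let
$\bar a\in E$ be the restriction of $a/x^\nu$ to $Y$. By (G2), $\bar v$ is
invertible. We set
$$W_\nu=\{\bar a: a\in A_\nu\}\subset E,\qquad \theta=\bar u/\bar v\in E.$$
Thus $\theta$ acts on $E_j$ as the scalar $t_j$.

\begin{lemma}\label{ci}
In general coordinates:
\begin{itemize}
\item[\rm a)] A form $a\in I$ lies in $J$ if and only if $\bar a=0$. In
particular, multiplication by $v$ is injective on $I/J$.
\item[\rm b)] $W_\nu=E$ for all $\nu\geq c(d-1)$.
\item[\rm c)] $h\delta=d^c-\dim_k\Gamma(\BB,\OO_\BB)$.
\end{itemize}
\end{lemma}
\begin{proof}
The complete intersection $J$ is saturated. By \eqref{split}, the map
$$(A/J)_\nu\longrightarrow\Gamma(\BB,\OO_\BB)\times E,\qquad
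a\mapsto a/x^\nu,$$
is therefore injective for all $\nu$, and it is bijective for $\nu\gg0$. Since
the forms of $I$ vanish on $\BB$, injectivity gives a). The Hilbert series of
$A/J$ is $(1+z+\cdots+z^{d-1})^c/(1-z)$, so $\dim_k(A/J)_\nu=d^c$ for all
$\nu\geq c(d-1)$. Hence the target has dimension $d^c$, and the map is
bijective for all these $\nu$. This gives c) and b).
\end{proof}

\section{Approximation complexes on a line}\label{seccomplex}

\subsection{Definition and basic properties}

For a sequence $\mathbf a=(a_1,\ldots,a_r)$ in a commutative ring $R$, let
$\partial_{\mathbf a}$ be the Koszul differential $e_i\mapsto a_i$ on
$\bigwedge R^r$, and $H_i(\mathbf a;R)$ its homology. Let
$Z_i\subset\bigwedge^iA^n$ be the module of cycles of $\partial_\fg$. As
$\partial_\fg$ and $\partial_\Tg$ anticommute, we get a complex
$$\Zc=(Z_\bullet\otimes_kk[\Tg],\ \partial_\Tg),\qquad
\text{with}\quad H_0(\Zc)=\Sym_A(I).$$
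A change of coordinates only changes the basis $e_1,\ldots,e_n$, so it does
not affect $\Zc$. The cycles whose coefficients have degree $\nu$ in the $X_i$
form a complex $\Zc_\nu$ of finite free $k[\Tg]$-modules. We write $M_\nu$ for
the matrix of its map $(Z_1)_\nu\otimes_kk[\Tg]\to A_\nu[\Tg]$, and
$\Sym_A(I)_\nu$ for the cokernel. A minor of a matrix is called \emph{maximal}
if it involves all the rows.

We recall the determinant of a complex from \cite[appendix A]{GKZ94}. Let
$C=(C_i)_{i\geq0}$ be a bounded complex of finite free modules over a
polynomial ring over $k$. It is \emph{generically exact} if its homology is
torsion. Equivalently, a basis of each $C_i$ can be split as
$B_i'\sqcup B_i''$, with $B_0'=\emptyset$, so that for every $i\geq 1$ the
submatrix of $C_i\to C_{i-1}$ with columns $B_i'$ and rows $B_{i-1}''$ is
square, with determinant $D_i\neq0$. Then
\begin{equation}\label{cayley}
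\det(C)\doteq D_1D_2^{-1}D_3D_4^{-1}\cdots
\end{equation}
for any such splitting. The exponent of an irreducible polynomial $P$ in
$\det(C)$ is $\sum_i(-1)^i\length H_i(C)_{(P)}$.

\subsection{Restriction to a general line}

Each choice of coordinates gives a parameterized line
$\ell:t\mapsto(0,\ldots,0,t,1)$ in $\Aff^n$. We denote by $(-)|_\ell$ the
corresponding base change $k[\Tg]\to k[t]$. As the coordinates run over a
dense open set, so does the pair $(\ell(0),\ell(1))\in\Aff^n\times\Aff^n$. By
(G2),
\begin{equation}\label{Hline}
H|_\ell\doteq(t-t_1)\cdots(t-t_h).
\end{equation}

\begin{lemma}\label{reduce}
Let $C=(C_i)_{i\geq0}$ be a bounded complex of finite free $k[\Tg]$-modules
and let $F\in k[\Tg]$. Suppose that, in general coordinates, $H_i(C|_\ell)=0$
for $i>0$, and $H_0(C|_\ell)$ is a finite-dimensional vector space on which
$t$ has characteristic polynomial $\doteq F|_\ell$. Then $C$ is generically
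exact, and $\det(C)\doteq G\doteq F$, where $G$ is the gcd of the maximal
minors of $C_1\to C_0$.
\end{lemma}
\begin{proof}
The complex $C|_\ell$ is generically exact with determinant $F|_\ell$. A
splitting of the bases which is suitable for $C|_\ell$ is suitable for $C$. So
$C$ is generically exact, and $\det(C)|_\ell\doteq F|_\ell$ by \eqref{cayley}.
The rational function $\det(C)/F$ thus takes the same value at the two general
points $\ell(0)$ and $\ell(1)$, and hence is constant.

After division by $G$, the maximal minors have a common zero set of
codimension at least two, which a general $\ell$ avoids. So $G|_\ell$ is the
gcd of the restricted minors, and this gcd is $F|_\ell$ by the Smith normal
form. Hence $G/F$ is constant as well.
\end{proof}

The homology of $\Zc|_\ell$ comes from the following identity.

\begin{lemma}\label{contract}
Let $\gb=(g_1,\ldots,g_{n-1})$ and $v$ be elements of a commutative ring $R$,
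let $Z'$ be the module of cycles of $\partial_{(\gb,v)}$, and put
$\iota=\partial_{(0,\ldots,0,1)}$. Then multiplication by $v$ induces
isomorphisms $H_i(Z',\iota)\simeq v\,H_i(\gb;R)$.
\end{lemma}
\begin{proof}
Write an element of $\bigwedge R^n$ as $a+e_n\wedge b$ with
$a,b\in\bigwedge R^{n-1}$. It lies in $Z'$ if and only if $\partial_\gb b=0$
and $vb=-\partial_\gb a$, and $\iota$ sends it to $b$. So the kernel of
$\iota$ on $Z'$ consists of all cycles of $\partial_\gb$, and its image
consists of those cycles $b$ for which $vb$ is a boundary.
\end{proof}

\begin{proposition}\label{homology}
In general coordinates and for all $\nu\geq 0$, we have
$H_i(\Zc_\nu|_\ell)=0$ for $i>0$, and
$$H_0(\Zc_\nu|_\ell)\simeq
\frac{(W_\nu+\theta W_\nu)[t]}{(t-\theta)\,W_\nu[t]}$$
as $k[t]$-modules.
\end{proposition}
\begin{proof}
The complex $\Zc|_\ell$ consists of the cycles of $\partial_\fg$ over $A[t]$,
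with differential $\partial_{(0,\ldots,0,t,1)}$. Replacing the basis vector
$e_{n-1}$ by $e_{n-1}-te_n$ puts us in the situation of lemma \ref{contract},
with $R=A[t]$ and $\gb=(f_1,\ldots,f_c,u-tv)$. As $f_1,\ldots,f_c$ is a
regular sequence, $H_\bullet(\gb;R)$ is the homology of the two-term complex
$$(A/J)[t]\xrightarrow{\ u-tv\ }(A/J)[t].$$

An element of $vH_1(\gb;R)$ lies in $(I/J)[t]$ and is killed by $u-tv$. Its
leading coefficient is then killed by $v$, so the element is zero by lemma
\ref{ci}~a). This proves the first claim.

Next, $vH_0(\gb;R)=I[t]/(J,u-tv)$. Multiplication by $v$ raises degrees by
$d$, so $H_0(\Zc_\nu|_\ell)$ is the quotient of $(I/J)_{\nu+d}[t]$ by the
image of $(u-tv)A_\nu[t]$. By lemma \ref{ci}~a), the map
$a\mapsto\bar a/\bar v$ identifies $(I/J)_{\nu+d}$ with $W_\nu+\theta W_\nu$.
It sends $(u-tv)A_\nu[t]$ onto $(\theta-t)W_\nu[t]$.
\end{proof}

\section{The implicitization problem via a line section}\label{secimpl}

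\subsection{Implicitization of a hypersurface, with or without base points}
\label{secmain}

\begin{theorem}[Bus\'e--Jouanolou]\label{thmain}
Assume \eqref{hyp} and let $\nu\geq(n-2)(d-1)$. Then $\Zc_\nu$ is generically
exact. Its determinant and the gcd of the maximal minors of $M_\nu$ both equal
$H^{\deg(\lambda)}$, up to a non-zero constant. The degree of this polynomial
is $d^{n-2}-\dim_k\Gamma(\BB,\OO_\BB)$.
\end{theorem}
\begin{proof}
By lemma \ref{ci}~b), $W_\nu=E$. By proposition \ref{homology}, the only
homology of $\Zc_\nu|_\ell$ is then $E[t]/(t-\theta)$, that is $E$ with $t$
acting as $\theta$. The characteristic polynomial of $\theta$ is
$\prod_j(t-t_j)^\delta$, which is $H^\delta|_\ell$ up to a constant by
\eqref{Hline}. Now apply lemma \ref{reduce} with $F=H^\delta$. The degree is
given by lemma \ref{ci}~c).
\end{proof}

\subsection{Implicitization in lower degrees}

For $\nu\geq0$, let $r(\nu)$ be the number of conditions that a general fibre
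of $\lambda$ imposes on forms of degree $\nu$. In other words, $r(\nu)$ is the
generic rank of the map of vector bundles
$A_\nu\otimes_k\OO_U\to(\lambda_*\OO(\nu))|_U$, so $1\leq r(\nu)\leq\delta$.
Once $\nu$ is fixed, we shrink $U$ so that this rank is constant. The image of
$W_\nu$ in each $E_j$ then has dimension $r(\nu)$. Recall that $H^0_\mm$
denotes the submodule of elements killed by a power of $\mm$.

\begin{theorem}\label{thall}
Assume \eqref{hyp} and let $\nu\geq0$. The following are equivalent:
\begin{itemize}
\item[\rm a)] $H^0_\mm(\Sym_A(I))_\nu=0$;
\item[\rm b)] $\Zc_\nu$ is generically exact;
\item[\rm c)] $\theta W_\nu\subset W_\nu$ in general coordinates.
\end{itemize}
When they hold, $\det(\Zc_\nu)$ and the gcd of the maximal minors of $M_\nu$
both equal $H^{r(\nu)}$, up to a non-zero constant.
\end{theorem}
\begin{proof}
\emph{Each of {\rm a)} and {\rm b)} implies {\rm c)}.} In both cases
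$\Sym_A(I)_\nu$ is killed by some non-zero $D\in k[\Tg]$. This is clear for
b). For a), put $\mu=c(d-1)$ and take $D\neq 0$ killing $\Sym_A(I)_\mu$, which
exists by theorem \ref{thmain}. Then $\mm^\mu D=0$ in $\Sym_A(I)$, so
$D\cdot\Sym_A(I)_\nu\subset H^0_\mm(\Sym_A(I))_\nu=0$.

For general $\ell$ we have $D|_\ell\neq0$, so $H_0(\Zc_\nu|_\ell)$ is a
torsion module. By proposition \ref{homology} its rank is
$\dim_k(W_\nu+\theta W_\nu)-\dim_kW_\nu$, and c) follows.

\emph{{\rm c)} implies {\rm b)} and the formula.} The projections of $E$ onto
the $E_j$ are polynomials in $\theta$. So $W_\nu$ is the product of its images
in the $E_j$, and
\begin{equation}\label{dimW}
\dim_kW_\nu=h\,r(\nu).
\end{equation}
The only homology of $\Zc_\nu|_\ell$ is $W_\nu$ with $t$ acting as $\theta$,
whose characteristic polynomial there is $\prod_j(t-t_j)^{r(\nu)}$. Apply
lemma \ref{reduce} with $F=H^{r(\nu)}$.

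\emph{{\rm c)} implies {\rm a)}.} We adapt the proof that $d$-sequences
generate ideals of linear type \cite{Hun80,Val80}. We use two standard
properties of the regular sequence $f_1,\ldots,f_c$
\cite[appendix A.6]{Ful98}. If $P\in A[T_1,\ldots,T_c]$ is homogeneous of
degree $s$ in the $T_i$ and $P(\fg)\in J^{s+1}$, then its coefficients lie in
$J$. If moreover $P(\fg)=0$, then $P$ lies in the ideal generated by the
$f_iT_j-f_jT_i$.

Write $\Sym_A(I)=A[\Tg]/N$, where $N$ is generated by the forms $\sum a_iT_i$
with $\sum a_if_i=0$. As $A$ is a domain, it suffices to show that any
$P\in A_\nu[\Tg]$, homogeneous of some degree $q$ in $\Tg$ and with
$P(\fg)=0$, lies in $N$. By c) and lemma \ref{ci}~a),
$uA_\nu\subset J+vA_\nu$. Modulo $N$ we may therefore remove $T_{n-1}$ from
$P$, and write
$$P=\sum_{i=0}^{m}P_i(T_1,\ldots,T_c)\,T_n^i.$$
Suppose $m\geq1$. Then $v^mP_m(\fg)\in J^{q-m+1}$, so each coefficient $a$ of
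$P_m$ satisfies $v^ma\in J$, and hence $va\in J$ by lemma \ref{ci}~a). Thus
$aT_n\in A_\nu T_1+\cdots+A_\nu T_c+N$, and we can lower $m$. When $m=0$, the
second property above gives $P\in N$.
\end{proof}

Theorems \ref{thmain} and \ref{thall} show that $H^0_\mm(\Sym_A(I))$ vanishes
in degrees $\geq(n-2)(d-1)$, which is the content of propositions 5.5 and 5.10
of \cite{BJ03}. If it vanishes in degrees $\geq\eta$ for some $\eta\geq 0$,
then $\det(\Zc_\nu)\doteq H^{r(\nu)}$ for all $\nu\geq\eta$. For birational
$\lambda$ this is always $H^{\deg(\lambda)}$. In general we recover the bound
of \cite{BC05} and its optimality \cite{BCJ09}.

\begin{corollary}\label{sharp}
Let $I_\BB$ be the saturation of $I$ and $\varepsilon$ the least degree of a
non-zero form in $I_\BB$. For $\nu\geq0$, the complex $\Zc_\nu$ is generically
exact with determinant $H^{\deg(\lambda)}$ if and only if
$\nu\geq(n-2)(d-1)-\varepsilon$.
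\end{corollary}
\begin{proof}
By theorem \ref{thall} and \eqref{dimW}, the first condition means that
$W_\nu=E$ in general coordinates. The Cayley--Bacharach theorem
(\cite{DGO85}, \cite[theorem CB7]{EGH96}), for the two residual parts
\eqref{split} of a complete intersection of $c$ forms of degree $d$ in
$\PP^c$, states that
$$\dim_k(E/W_\nu)=\dim_k(I_\BB/J)_{c(d-1)-1-\nu}.$$
We have $\varepsilon\leq d$, and $(I_\BB/J)_\varepsilon\neq0$: indeed
$J_\varepsilon=0$ if $\varepsilon<d$, and $v\notin J$ if $\varepsilon=d$. As
$x$ is not a zero divisor on $A/J$, the module $I_\BB/J$ is non-zero exactly
in the degrees $\geq\varepsilon$. The claim follows.
\end{proof}

\begin{remark}
The acyclicity of $\Zc$ over $k[\Tg]$ has not been used, but it can be
recovered. By lemma \ref{ci}~a), $u$ kills
$H_1(f_1,\ldots,f_c,v;A)=(J:v)/J$. So each term of the sequence
$f_1,\ldots,f_c,v,u$ kills the higher Koszul homology of the preceding terms.
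Such sequences are called proper, and their $\Zc$-complexes are acyclic
\cite{HSV83}.
\end{remark}

\subsection{An example where the exponent drops}\label{secex}

The exponent $r(\nu)$ in theorem \ref{thall} cannot be replaced by
$\deg(\lambda)$, even if $H^0_\mm(\Sym_A(I))$ vanishes in all degrees. Take
$n=3$, $s\geq2$ and
$$f_1=gX_1^s,\qquad f_2=gX_2^s,\qquad f_3=f_1+f_2,$$
with $g=1$ (no base point) or $g=X_1$ (one simple base point). Then
\eqref{hyp} holds, $H=T_1+T_2-T_3$ and $\deg(\lambda)=s$. The module $Z_1$ is
free on $(1,1,-1)$ and $(X_2^s,-X_1^s,0)$, and $Z_2$ is generated in degree
$s$. The ring
$$\Sym_A(I)\simeq A[T_1,T_2]/(X_2^sT_1-X_1^sT_2)$$
is a domain, so $\eta=0$ satisfies the hypothesis of theorems 5.2 and 5.7 of
\cite{BJ03}. However, for $0\leq\nu<s$ the complex $\Zc_\nu$ is multiplication
by $H$ on $A_\nu[\Tg]$, and its determinant is $H^{\nu+1}$. The exponent
reaches $\deg(\lambda)$ only at $\nu=s-1$, as corollary \ref{sharp} predicts.

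Theorem \ref{thall} also explains a computation reported in
\cite[5.1.2]{BJ03}. For the map $(X_1^2:X_2^2:X_3^2:X_1^2+X_2^2+X_3^2)$, of
degree $4$, the determinant found there for $\nu=1$ is $H^3$. A general fibre
is a complete intersection of two conics and lies on no line, so $r(1)=3$.

\end{document}
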